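\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hei}{\mathbb{H}^1}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\VMO}{\mathrm{VMO}_{\mathrm{loc}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Hardy exponents and the symplectic camel]{Hardy exponents of quasiconformal maps in the Heisenberg group and the symplectic camel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the range of $p$ for which $K$-quasiconformal maps on the Kor\'anyi ball in $\Hei$ belong to the Hardy class $H^p$. First, we prove that all $p<3/\sqrt{2K}$ are admissible if the dilatation has locally vanishing mean oscillation, in particular for diffeomorphisms. This range is optimal for every $K\geq 2$. Second, for arbitrary quasiconformal maps we obtain the range $p<\sqrt2\,K^{-2/3}$, and we show that the critical exponent tends to $3$ as $K\to1$. The sharp estimate comes from the symplectic camel theorem, which replaces the $4$-modulus of curve families. It also shows that the radial stretch map has the least maximal distortion among diffeomorphisms between Kor\'anyi rings.
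\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformal map of the unit disk belongs to the Hardy class $H^p$ for all $p<1/2$, and the Koebe function shows that this range cannot be enlarged. Jerison and Weitsman \cite{JW} proved that quasiconformal maps of the unit ball in $\R^n$ also belong to some Hardy class. The admissible exponents were later studied by Nolder \cite{No} and by Astala and Koskela \cite{AK}. For $K$-quasiconformal maps of the disk the optimal range is $p<1/(2K)$.

Adamowicz and F\"assler \cite{AF} carried this theory over to the Kor\'anyi unit ball $B$ in the first Heisenberg group $\Hei$. Their definition uses the radial curves $\gamma(\cdot,\omega)$, $\omega\in\partial B$, of the Heisenberg polar coordinates and the $3$-dimensional spherical Hausdorff measure $\mathcal S^3$.

\begin{definition}
For $0<p<\infty$, a quasiconformal map $f:B\to f(B)\subset\Hei$ is of \emph{class $H^p$} if
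\[
\sup_{0<s<1}\int_{\partial B}\|f(\gamma(s,\omega))\|^p\,d\mathcal S^3(\omega)<\infty .
\]
We let $p_0(K)$ be the supremum of those $p$ for which all $K$-quasiconformal maps on $B$ are of class $H^p$.
\end{definition}

The first main result of \cite{AF}, Theorem 1.3 there, says that $p_0(K)>0$, with no explicit value. Later work \cite{AG} developed the accompanying theory of Carleson measures, but to our knowledge the size of the exponent has not been determined.

The purpose of this paper is to find the counterpart of the planar exponent $1/(2K)$. As in \cite{AF}, the constant $K$ refers to the metric definition of quasiconformality. The \emph{dilatation} of $f$ is the bounded measurable matrix field
\[
G_f:=\frac{(D_Hf)^{T}D_Hf}{|\det D_Hf|}.
\]

\begin{thm}\label{t:main}
Let $f:B\to f(B)\subset\Hei$ be $K$-quasiconformal with $G_f\in\VMO(B)$. Then
\[
f\in H^p\quad\text{for all }0<p<\frac{3}{\sqrt{2K}}.
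\]
For every $K\geq2$, there is a real-analytic $K$-quasiconformal diffeomorphism on $B$ which is not of class $H^p$ for $p=3/\sqrt{2K}$.
\end{thm}

The hypothesis on $G_f$ holds for all $C^1$ diffeomorphisms, and it does not restrict the behavior of $f$ at $\partial B$. Without it, we prove the following.

\begin{thm}\label{t:general}
For every $K\geq1$,
\[
\frac{\sqrt2}{K^{2/3}}\leq p_0(K)\leq\frac{3}{\min\{K,\sqrt{2K}\}} .
\]
Moreover, $\lim_{K\to1}p_0(K)=p_0(1)=3$.
\end{thm}

The power $2/3$ is the one that modulus estimates produce: the $4$-modulus of a ring behaves like $\log^{-3}$, and it is distorted by the factor $K^2$. To reach the power $1/2$, we apply a length-area argument on a single surface foliated by horizontal curves. This requires a bound on how much of such a surface can pass through a Kor\'anyi sphere. Volume gives no such bound, but the symplectic camel theorem gives one with the optimal constant (Lemma \ref{l:slice}). The passage from a family of horizontal curves to the symplectization is inspired by Mohnke's proof of the chord conjecture \cite{Mo}.

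The same argument applies to the Gr\"otzsch problem for the rings $R(a,b):=\{a<\|q\|<b\}$, where $0<a<b<\infty$.

\begin{thm}\label{t:ring}
Let $f$ be a $K$-quasiconformal map of $R(a,b)$ onto $R(a',b')$ with $G_f\in\VMO(R(a,b))$. Then
\[
K^{-1/2}\leq\frac{\log(b'/a')}{\log(b/a)}\leq K^{1/2},
\]
and both bounds are attained by radial stretch maps.
\end{thm}

The radial stretch maps are due to Balogh, F\"assler and Platis \cite{BFP}, who proved that they minimize the maximal distortion among sphere-preserving maps; see also the survey \cite{Pl}. Theorem \ref{t:ring} does not assume that spheres are preserved.

We expect that $p_0(K)=3/\sqrt{2K}$ for $K\geq2$, that is, that the hypothesis on $G_f$ can be dropped, but we do not prove this. The hypothesis serves only to approximate $f$ by diffeomorphisms of almost the same distortion (Proposition \ref{p:smooth}). We do not know whether every quasiconformal map admits such an approximation. We also do not determine the critical exponent for $1<K<2$.

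\medskip
\textbf{Structure of the paper.} Section \ref{s:prelim} contains the preliminaries. In Section \ref{s:cones} we prove distortion estimates on cones and the inequalities in Theorem \ref{t:ring}. In Section \ref{s:hardy} we turn these estimates into growth bounds on $B$ and deduce membership in $H^p$. The extremal maps are constructed in Section \ref{s:sharp}, and the approximation result is proven in Appendix \ref{s:app}.

\textbf{Notation.} Smooth means $C^\infty$. The letter $C$ denotes constants whose value may change from line to line. Results from \cite{AF} are numbered as in the arXiv version.

\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}
We write points of $\Hei=\C\times\R$ as $q=(z,t)$ with $z=x+\mathrm iy$. The group law, the Kor\'anyi norm and the distance are
\begin{gather*}
(z,t)\cdot(z',t')=(z+z',\,t+t'+2\operatorname{Im}(z\overline{z'})),\\
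\|q\|=(|z|^4+t^2)^{1/4},\qquad d(q,q')=\|q^{-1}\cdot q'\|.
\end{gather*}
The dilations are $\delta_r(z,t)=(rz,r^2t)$. Horizontal vectors form the kernel of the contact form
\[
\eta:=\tfrac12\,dt+x\,dy-y\,dx,
\]
and their length is $|dz|$. The rotations about the $t$-axis and the map $(z,t)\mapsto(\bar z,-t)$ are isometries. The latter changes the sign of $\eta$.

We use a variant of the logarithmic coordinates of \cite{BFP}. The function $\psi:=\arg(|z|^2+\mathrm it)\in[-\frac\pi2,\frac\pi2]$ is smooth on $\Hei\setminus\{0\}$. On $\{z\neq0\}$, we set
\[
u:=\log\|q\|,\qquad \tau:=\tan\psi=\frac{t}{|z|^2},\qquad \theta:=\arg z+\frac\psi2\in\R/2\pi\mathbb Z .
\]
Differentiating $z=e^u\sqrt{\cos\psi}\,e^{\mathrm i(\theta-\psi/2)}$ and $t=e^{2u}\sin\psi$, we find for $\eta$ and the Lebesgue measure that
\begin{equation}\label{eq:eta}
\eta=|z|^2(d\theta+\tau\,du),\qquad dq=|z|^4\,du\,d\tau\,d\theta .
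\end{equation}
The fields $V:=\partial_u-\tau\partial_\theta$ and $W:=\partial_\tau$ are horizontal and orthogonal, with
\begin{equation}\label{eq:VW}
|V|^2=|z|^2(1+\tau^2),\qquad |W|^2=\frac{|z|^2}{4(1+\tau^2)} .
\end{equation}
Consequently,
\begin{equation}\label{eq:gradu}
|\nabla_Hu|=\frac{|z|}{\|q\|^2}\leq\frac1{|z|},\qquad \int_{\{c_0<u<c_1\}}|\nabla_Hu|^4\,dq=\pi^2(c_1-c_0).
\end{equation}

\subsection{Quasiconformal mappings}
We recall some standard facts from \cite{KR,HK,Da}; see also \cite[Section 2.2]{AF}. A quasiconformal map $f$ between domains in $\Hei$ is locally quasisymmetric, quantitatively, and has horizontal derivatives in $L^4_{\mathrm{loc}}$. The change of variables formula holds with $J_f=(\det D_Hf)^2$. The metric distortion of $f$ agrees almost everywhere with
\[
K_f:=\frac{|D_Hf|^2}{|\det D_Hf|}=|G_f|,
\]
where $|\cdot|$ is the operator norm. Thus $f$ is $K$-quasiconformal if and only if $K_f\leq K$ almost everywhere. A smooth diffeomorphism is $K$-quasiconformal if and only if it preserves $\ker\eta$ and $K_f\leq K$. In this case $f^*\eta=(\det D_Hf)\,\eta$.

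\begin{lemma}\label{l:limit}
Suppose that $K$-quasiconformal maps $h_j$ on a domain converge locally uniformly to a nonconstant map $h$, and that $K_{h_j}\to1$ locally in measure. Then $h$ is the restriction of a M\"obius transformation.
\end{lemma}

\begin{proof}
The limit $h$ is quasiconformal by local quasisymmetry. On every closed ball $E$ in the domain, $K_{h_j}^{-1/2}D_Hh_j$ converges weakly in $L^4$ to $D_Hh$. Hence
\[
\int_E|D_Hh|^4\leq\liminf_j\int_EJ_{h_j}=\liminf_j|h_j(E)|\leq|h(E)|=\int_EJ_h .
\]
So $h$ is $1$-quasiconformal, and the Liouville theorem \cite[Corollary 1.4]{Ca} applies.
\end{proof}

We write $G\in\VMO(\Omega)$ if the mean oscillation of $G$ over $B(q,r)$ tends to $0$ as $r\to0$, uniformly for $q$ in compact subsets of $\Omega$.

\begin{definition}
A $K$-quasiconformal map $f$ on $\Omega$ is \emph{$K$-approximable} if, for every domain $\Omega'\Subset\Omega$ and every $K'>K$, the map $f|_{\Omega'}$ is a uniform limit of smooth $K'$-quasiconformal diffeomorphisms defined on $\Omega'$.
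\end{definition}

This property is preserved by restrictions and by composition with isometries. It also passes to $f^{-1}$. Indeed, by a degree argument, the images of the approximating maps eventually contain any given compact subset of $f(\Omega')$, and their inverses converge uniformly there.

\begin{proposition}\label{p:smooth}
A $K$-quasiconformal map $f$ on $\Omega$ with $G_f\in\VMO(\Omega)$ is $K$-approximable.
\end{proposition}

The proof is given in Appendix \ref{s:app}. We will prove the estimates in Theorems \ref{t:main} and \ref{t:ring} for all $K$-approximable maps.

\subsection{The camel theorem}
We equip $\R^4=\R\times\R\times\C$ with coordinates $(u,P,\zeta)$ and the standard symplectic form $d\big(P\,du+\frac12\operatorname{Im}(\bar\zeta\,d\zeta)\big)$. Let $\mathbb B(R)\subset\R^4$ be the closed Euclidean ball of radius $R$. The following theorem goes back to Eliashberg and Gromov \cite{EG}; for proofs see \cite{MT,Vi}.

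\begin{thm}\label{t:camel}
Let $0<r<R$. There is no smooth path of symplectic embeddings
\[
\mathbb B(R)\to\R^4\setminus\{u=0,\ P^2+|\zeta|^2\geq r^2\}
\]
that joins a translation with image in $\{u<0\}$ to a translation with image in $\{u>0\}$.
\end{thm}

\begin{cor}\label{c:camel}
Let $c\in\R$. Suppose that a smooth compact path of symplectic embeddings $\mathbb B(R)\to\R^4$ starts with image in $\{u<c\}$ and ends with image in $\{u>c\}$. If all the images meet $\{u=c\}$ only in points with $|\zeta|\leq r$, then $R\leq r$.
\end{cor}

\begin{proof}
Assume that $c=0$ and $r<R$. Since $P$ is bounded along the path, after the change $(u,P)\mapsto(nu,P/n)$ with large $n$ the path crosses $\{u=0\}$ only within a round hole of radius less than $R$. Every symplectic embedding of $\mathbb B(R)$ can be joined to a translation, by rescaling and the connectedness of the linear symplectic group. Such an isotopy has compact trace. So, after first moving the two ends far away in the $u$-direction, we can join them to translations without meeting $\{u=0\}$. This contradicts Theorem \ref{t:camel}.
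\end{proof}

\section{Distortion estimates on cones}\label{s:cones}

Near a boundary point, $B$ resembles one of the half-spaces $\{x>0\}$ and $\{t>0\}$, depending on the scale. In this section we bound the growth of quasiconformal maps in these two models.

A \emph{cone} is a dilation-invariant set $\cone\subset\Hei\setminus\{0\}$ such that $\cone\cap\partial B$ is compact and nonempty. We write $\cone[u_1,u_2]:=\cone\cap\{u_1\leq u\leq u_2\}$.

\begin{definition}
Let $\ell\geq0$ and $u_1<u_2$. Let $f$ be a quasiconformal map that omits $0$ and whose domain contains $\cone[u_1-\ell,u_2+\ell]$. Consider the convex hulls of the values of $\log\|f\|$ on the two \emph{ends} $\cone[u_1-\ell,u_1]$ and $\cone[u_2,u_2+\ell]$. The \emph{gap} $\Delta$ of $f$ is the distance between these two intervals.
\end{definition}

If $\Delta>0$, we denote by $(c_0,c_1)$ the interval of length $\Delta$ between them. We also abbreviate $T:=u_2-u_1$.

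\begin{proposition}\label{p:cones}
Let $K\geq1$. Each of the half-spaces $\{x>0\}$ and $\{t>0\}$ contains a cone $\cone$ such that, for some $\ell\geq0$, the estimate
\[
\Delta\leq\beta\,T
\]
holds for all $u_1<u_2$ and
\begin{enumerate}
\item all $K$-quasiconformal maps, if $\beta=3K^{2/3}/\sqrt2$;
\item all $K$-approximable maps, if $\beta>\sqrt{2K}$.
\end{enumerate}
Here $\cone$ and $\ell$ depend only on the case, on $K$ and on $\beta$.
\end{proposition}

\subsection{Arbitrary quasiconformal maps}

\begin{proof}[Proof of Proposition \ref{p:cones} (1)]
Let $b_1\geq0$ and $b_2$ be smooth compactly supported functions of $(\tau,\theta)$ with
\begin{equation}\label{eq:div}
\partial_\tau b_2=\tau\,\partial_\theta b_1 .
\end{equation}
Let $\cone$ be the cone over their supports, and take $\ell=0$. Set
\[
I_1:=\iint b_1\,d\tau\,d\theta,\qquad I_2:=\iint\Big((1+\tau^2)b_1^2+\frac{b_2^2}{4(1+\tau^2)}\Big)^{2/3}d\tau\,d\theta .
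\]
Assume that $\Delta>0$, and let $\widetilde U$ be the function $\log\|f\|$ truncated at the levels $c_0$ and $c_1$. By the change of variables formula and \eqref{eq:gradu}, we have $\int|\nabla_H\widetilde U|^4\,dq\leq K^2\pi^2\Delta$. By \eqref{eq:div}, the distributional derivative of $u\mapsto\iint b_1\widetilde U\,d\tau\,d\theta$ is $\iint(b_1V+b_2W)\widetilde U\,d\tau\,d\theta$. We integrate over $[u_1,u_2]$ and use \eqref{eq:eta}, \eqref{eq:VW} and H\"older's inequality to get $I_1\Delta\leq(K^2\pi^2\Delta)^{1/4}(TI_2)^{3/4}$. That is,
\[
\Delta^3\leq\pi^2I_2^3I_1^{-4}\,K^2T^3 .
\]
It remains to choose $b_1$ and $b_2$ with $\pi^2I_2^3I_1^{-4}\leq 27/(2\sqrt2)$.

For $\{t>0\}$, take $b_2=0$, and let $b_1$ be $(1+\tau^2)^{-2}$ times a cutoff function of $\tau$ with compact support in $(0,\infty)$. As the cutoff increases to $1$, both $I_1$ and $I_2$ tend to $\pi^2/2$, so $\pi^2I_2^3I_1^{-4}\to2$.

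For $\{x>0\}$, note that $|\theta|<\pi/4$ implies $|\arg z|<\pi/2$. On $\{|\theta|<\pi/4\}$, the functions
\[
b_1=\frac{\cos2\theta}{(1+\tau^2)^2},\qquad b_2=\frac{\sin2\theta}{1+\tau^2}
\]
satisfy \eqref{eq:div}. They give $I_1=\pi/2$ and, by Jensen's inequality,
\[
I_2=\frac\pi2\int_{-\pi/4}^{\pi/4}\Big(\cos^22\theta+\tfrac14\sin^22\theta\Big)^{2/3}d\theta\leq\frac{\pi^2}4\Big(\frac58\Big)^{2/3}.
\]
Hence $\pi^2I_2^3I_1^{-4}\leq25\pi^4/256<9.52<27/(2\sqrt2)$. Finally, $b_1V+b_2W$ annihilates $\Psi:=\cos2\theta/(1+\tau^2)$. We may therefore multiply $b_1$ and $b_2$ by a cutoff function of $\Psi$ vanishing near $0$ without affecting \eqref{eq:div}. This makes the supports compact and changes $I_1$ and $I_2$ arbitrarily little.
\end{proof}

\subsection{Surfaces passing through a Kor\'anyi sphere}
The following lemma is the key to the sharp estimate. It concerns contact embeddings only, and no distortion bound is assumed. Given $s_0,\sigma_0,T>0$, we set $\ell:=4s_0/\sigma_0$ and
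\[
Q:=\{(v,s,\sigma):\ -\ell\leq v\leq T+\ell,\ |s|\leq s_0,\ |\sigma|\leq\sigma_0\}.
\]

\begin{lemma}\label{l:slice}
Let $F=(F_I,F_3):Q\to\Hei\setminus\{0\}$ be a smooth embedding with
\[
F^*\eta=\lambda\,(ds+\sigma\,dv),\qquad\lambda>0.
\]
Set $U:=\log\|F\|$ and $\nu:=|F_I|^2/\lambda$, where $F_I$ is the $z$-component of $F$. Suppose that $U<c$ on one of the sets $Q\cap\{v\leq0\}$ and $Q\cap\{v\geq T\}$, and $U>c$ on the other. Then the function
\[
N_c(s):=\max\{\nu(v,s,0):\ U(v,s,0)=c\}
\]
satisfies
\[
\int_{-s_0}^{s_0}\frac{ds}{N_c(s)}\leq2\pi .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the target.} Define $\Xi:(\Hei\setminus\{0\})\times(0,\infty)\to\R^4$ by
\[
\Xi(q,r)=(u,P,\zeta):=\big(\log\|q\|,\ rt,\ \sqrt{2r}\,z\,e^{\mathrm i\psi/2}\big).
\]
This map is smooth. It is injective, because $\frac12|\zeta|^2+\mathrm iP=r(|z|^2+\mathrm it)$ and $u$ together determine $r$, $t$ and $\psi$, and then $z$. By \eqref{eq:eta},
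\[
\Xi^*\big(P\,du+\tfrac12\operatorname{Im}(\bar\zeta\,d\zeta)\big)=r|z|^2(\tau\,du+d\theta)=r\eta
\]
on $\{z\neq0\}$, and by continuity the two outer terms agree everywhere. Therefore
\[
\widehat F(X,\rho):=\Xi\big(F(X),\rho/\lambda(X)\big),\qquad X\in Q,\ \rho>0,
\]
is a symplectic embedding of $Q\times(0,\infty)$, with the form $d(\rho(ds+\sigma\,dv))$, into $\R^4$. Its components satisfy
\begin{equation}\label{eq:zeta}
u=U(X),\qquad|\zeta|^2=2\rho\,\nu(X).
\end{equation}

\emph{Step 2: the source.} Choose a smooth function $g$ on $[-\ell,T+\ell]$ that equals $1$ on $[0,T]$, vanishes exactly at the two endpoints, and satisfies $0\leq g\leq1$ and $|g'|\leq2/\ell$. The integral of $1/g$ diverges at both endpoints. Hence $\xi=\int_0^vdv/g$ defines a diffeomorphism $\xi\mapsto v(\xi)$ of $\R$ onto $(-\ell,T+\ell)$. With $g$ and $g'$ evaluated at $v=v(\xi)$, set
\[
E(\xi,\Upsilon,s,\rho):=\Big(\big(v,\ gs,\ \tfrac{\Upsilon}{\rho}-g's\big),\ \tfrac{\rho}{g}\Big).
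\]
Since $|g's|\leq\sigma_0/2$ for $|s|\leq s_0$, the map $E$ sends the set $\{|s|\leq s_0,\ \rho>0,\ |\Upsilon|\leq\sigma_0\rho/2\}$ injectively into $Q\times(0,\infty)$. It pulls $\rho(ds+\sigma\,dv)$ back to
\[
\frac\rho g\Big(g\,ds+g's\,dv+\Big(\frac\Upsilon\rho-g's\Big)dv\Big)=\rho\,ds+\Upsilon\,d\xi .
\]
So $\widehat F\circ E$ is a symplectic embedding for the standard form $d\rho\wedge ds+d\Upsilon\wedge d\xi$.

\emph{Step 3: moving a ball.} Suppose that the conclusion fails. The function $N_c$ is bounded and upper semicontinuous. Hence there are a smooth function $h$ with $0<h\leq1/N_c$ and a number $R$ such that
\[
2\pi<\pi R^2<\int_{-s_0}^{s_0}h\,ds .
\]
The region $\{|s|<s_0,\ 0<\rho<h(s)\}$ is symplectomorphic to a rectangle of area $\int h\,ds$. It therefore contains a symplectic image $\mathcal D$ of the closed disk of radius $R$.

If $(s,\rho)\in\mathcal D$ and $U(v,s,0)=c$, then $\rho\,\nu(v,s,0)\leq\rho/h(s)<1$. By compactness, there is $0<\ep<\frac12\sigma_0\min_{\mathcal D}\rho$ such that, for $(s,\rho)\in\mathcal D$ and $|\Upsilon|\leq\ep$,
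\begin{equation}\label{eq:hole}
U(v,s,\Upsilon/\rho)=c\quad\Longrightarrow\quad\rho\,\nu(v,s,\Upsilon/\rho)<1 .
\end{equation}
Let $\mathcal D'$ be an ellipse of area $\pi R^2$ in the strip $\{(\xi,\Upsilon):|\Upsilon|\leq\ep\}$. The product $\mathcal D'\times\mathcal D$ contains a symplectic image of $\mathbb B(R)$. We translate this image in the $\xi$-direction, from the region where $v(\xi)<0$ to the region where $v(\xi)>T$, and apply $\widehat F\circ E$.

The result is a path of symplectic embeddings of $\mathbb B(R)$ that leads from one side of $\{u=c\}$ to the other. A point can be mapped into $\{u=c\}$ only if $0<v(\xi)<T$, and there $g=1$ and $g'=0$. By \eqref{eq:zeta} and \eqref{eq:hole}, its image satisfies $|\zeta|^2<2$. Since $R^2>2$, this contradicts Corollary \ref{c:camel}.
\end{proof}

\subsection{Approximable maps}
We now combine Lemma \ref{l:slice} with a length-area argument.

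\begin{lemma}\label{l:lengtharea}
Let $0<s_0<\pi$, $\sigma_0>0$, $\tau_0\in\R$ and $\ell=4s_0/\sigma_0$. Let $\cone=\{|\tau-\tau_0|\leq\sigma_0\}$. If $\tau_0=0$, we also allow $\cone=\{|\tau|\leq\sigma_0,\ |\theta|\leq s_0\}$. Then the gap of every $K$-approximable map satisfies
\[
\Delta\leq\Big(\frac{\pi K(1+\tau_0^2)}{s_0}\Big)^{1/2}T .
\]
\end{lemma}

\begin{proof}
The gap is continuous under uniform convergence, so we may assume that $f$ is a smooth $K$-quasiconformal diffeomorphism. After composing with $(z,t)\mapsto(\bar z,-t)$ if necessary, we have $\det D_Hf>0$. We may also assume that $\Delta>0$.

Since $s_0<\pi$, the formula
\[
(u,\tau,\theta)=(u_1+v,\ \tau_0+\sigma,\ s-\tau_0v)
\]
defines an embedding $\Pi:Q\to\cone[u_1-\ell,u_2+\ell]$. By \eqref{eq:eta}, $\Pi^*\eta=|z|^2(ds+\sigma\,dv)$. Thus Lemma \ref{l:slice} applies to $F=f\circ\Pi$ and every $c\in(c_0,c_1)$, with $\lambda=|z|^2\det D_Hf$.

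On $\{\sigma=0\}$, the map $\Pi$ sends $\partial_v$ to $V$. Hence \eqref{eq:VW} and \eqref{eq:gradu} give there
\[
\nu\,|\partial_vU|^2\leq\frac{|D_Hf|^2\,|z|^2(1+\tau_0^2)}{\lambda}\leq K(1+\tau_0^2)=:K_1 .
\]
By the one-dimensional area formula, we have for every $s$ that
\[
\int_{c_0}^{c_1}\sqrt{N_c(s)}\,dc\leq\int_0^T\big(\sqrt\nu\,|\partial_vU|\big)(v,s,0)\,dv\leq\sqrt{K_1}\,T .
\]
H\"older's inequality now yields
\[
\Delta^3\leq\Big(\int_{c_0}^{c_1}\sqrt{N_c(s)}\,dc\Big)^2\int_{c_0}^{c_1}\frac{dc}{N_c(s)}\leq K_1T^2\int_{c_0}^{c_1}\frac{dc}{N_c(s)}
\]
whenever the last integral is finite, and the resulting bound is trivial otherwise. The function $N_c(s)$ is upper semicontinuous in $(c,s)$. We integrate in $s$ and apply Fubini's theorem and Lemma \ref{l:slice} to obtain $2s_0\Delta^3\leq2\pi K_1T^2\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cones} (2)]
For $\{x>0\}$, choose $s_0<\pi/2$ with $\pi K/s_0\leq\beta^2$, and take $\tau_0=0$ and $\sigma_0=\pi/2-s_0$. On the cone $\{|\tau|\leq\sigma_0,\ |\theta|\leq s_0\}$ we have $|\arg z|\leq s_0+\sigma_0/2<\pi/2$, as required.

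For $\{t>0\}$, take $\tau_0=1/2$, $\sigma_0=1/4$ and $s_0=3\pi/4$. Lemma \ref{l:lengtharea} then gives the constant $\sqrt{5K/3}<\beta$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{t:ring}]
By Proposition \ref{p:smooth}, $f$ is $K$-approximable. We apply Lemma \ref{l:lengtharea} with $\tau_0=0$, $u_1=\log a+2\ep$, $u_2=\log b-2\ep$, and with $\sigma_0$ so large that $\ell\leq\ep$. A homeomorphism maps the two ends of $R(a,b)$ to the two ends of $R(a',b')$, so $\Delta\to\log(b'/a')$ as $\ep\to0$. Letting $s_0\to\pi$ gives the upper bound. The lower bound is the upper bound for $f^{-1}$.
\end{proof}

\section{Growth estimates and Hardy spaces}\label{s:hardy}

We now transfer the estimates from cones to $B$. This gives explicit exponents in the growth estimate of \cite[Proposition 3.9]{AF} on the unit ball.

\begin{thm}\label{t:growth}
Let $f:B\to f(B)\subset\Hei\setminus\{0\}$ be $K$-quasiconformal. Then
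\[
C^{-1}d(q,\partial B)^{\beta}\leq\frac{\|f(q)\|}{\|f(0)\|}\leq C\,d(q,\partial B)^{-\beta},\qquad q\in B,
\]
with $C=C(K,\beta)$, in each of the following cases:
\begin{enumerate}
\item $\beta=3K^{2/3}/\sqrt2$;
\item $\beta>\sqrt{2K}$ and $f$ is $K$-approximable;
\item $\beta>1$ and $K\leq K(\beta)$, for a suitable $K(\beta)>1$.
\end{enumerate}
\end{thm}

We first show how this implies membership in Hardy classes.

\begin{proof}[Proof of the lower bounds in Theorems \ref{t:main} and \ref{t:general}]
We use \cite[Proposition 6.19]{AF}. It states that a quasiconformal map $f$ on $B$ is of class $H^p$ whenever
\[
\int_0^1(1-r)^2M(r,f)^p\,dr<\infty,\qquad M(r,f):=\sup_{d(q,\partial B)=1-r}\|f(q)\| .
\]
A quasiconformal image of $B$ is never all of $\Hei$, see \cite[Section 3.1]{AF}. So a left translate of $f$ omits $0$, and Theorem \ref{t:growth} gives $M(r,f)\leq C(f,\beta)(1-r)^{-\beta}$. Hence $f\in H^p$ for $p<3/\beta$.

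Case (2) and Proposition \ref{p:smooth} yield the first statement of Theorem \ref{t:main}. Case (1) yields $p_0(K)\geq\sqrt2\,K^{-2/3}$. Case (3) yields $p_0(1)\geq3$ and $\liminf_{K\to1}p_0(K)\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Set $U:=\log\|f\|$. By \cite[Proposition 3.9]{AF}, the oscillation of $U$ on $B(q,\frac12d(q,\partial B))$ is at most $C(K)$. The ball $B$ is an NTA domain \cite{CG}, so it satisfies the Harnack chain and corkscrew conditions. The former gives
\begin{equation}\label{eq:harnack}
|U(q)-U(q')|\leq C(K,A)\quad\text{if }d(q,q')\leq A\min\{d(q,\partial B),d(q',\partial B)\}.
\end{equation}
The latter gives an absolute constant $M_0$ and, for $\omega\in\partial B$ and $u\leq0$, points $q_u\in B$ with $d(q_u,\omega)\leq e^u$ and $d(q_u,\partial B)\geq e^u/M_0$. Put $L(u):=U(q_u)$. By \eqref{eq:harnack},
\begin{equation}\label{eq:crude}
|L(u)-L(u')|\leq C(1+|u-u'|).
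\end{equation}
If $\omega$ is a boundary point nearest to $q$, then \eqref{eq:harnack} shows that $U(q)-L(\log d(q,\partial B))$ and $U(0)-L(0)$ are bounded. It therefore suffices to prove, uniformly in $\omega$, that
\begin{equation}\label{eq:goal}
|L(u)-L(0)|\leq\beta|u|+C,\qquad u\leq0 .
\end{equation}

\emph{Cases (1) and (2).} Write $\omega=(z_0,t_0)$, $\varrho:=|z_0|$ and $w_0:=\varrho^2+\mathrm it_0$, so that $|w_0|=1$. Using the isometries that preserve $B$, we may assume that $t_0\leq0$ and $\overline{w_0}z_0=-\varrho$. For $q=(z,t)$ and $R:=\|q\|$, the group law gives
\begin{align*}
\|\omega\cdot q\|^4&=\big|w_0+2z_0\bar z+|z|^2+\mathrm it\big|^2\\
&=1-4\varrho x+2\varrho^2|z|^2+2t_0t+\big|2z_0\bar z+|z|^2+\mathrm it\big|^2\\
&\leq1-4\varrho x-2|t_0|t+10\varrho^2R^2+2R^4 .
\end{align*}
Hence, for every $\kappa>0$, there is $A\geq2$ independent of $\omega$ such that $\omega\cdot q\in B$ in the following two situations:
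\begin{enumerate}
\item[(a)] $x\geq\kappa R$ and $0<R\leq\varrho/A$;
\item[(b)] $t\geq\kappa R^2$, $R>0$ and $A\varrho\leq R\leq1/A$.
\end{enumerate}
Indeed, in (a) we have $\|\omega\cdot q\|^4-1\leq-4\kappa\varrho R+14R^2$. In (b) we have $|t_0|\geq1/2$ and $\|\omega\cdot q\|^4-1\leq(-\kappa+16/A)R^2$.

Let $\cone_1\subset\{x>0\}$ and $\cone_2\subset\{t>0\}$ be the cones from Proposition \ref{p:cones}. By compactness and dilation invariance, there is $0<\kappa<1/2$ such that the first inequality in (a) holds throughout $B(q,\kappa\|q\|)$ for all $q\in\cone_1$, and the first inequality in (b) holds throughout $B(q,\kappa\|q\|)$ for all $q\in\cone_2$. With the corresponding $A$ and $A':=\log(2A)$, set
\[
J_1:=(-\infty,\ \log\varrho-A'],\qquad J_2:=[\log\varrho+A',\ -A'].
\]
Either interval may be empty, and $J_2=(-\infty,-A']$ if $\varrho=0$.

If $q\in\cone_i$ and $\log\|q\|\in J_i$, then $B(\omega\cdot q,\kappa\|q\|)\subset B$. So \eqref{eq:harnack} gives
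\[
|U(\omega\cdot q)-L(\log\|q\|)|\leq C .
\]
We apply Proposition \ref{p:cones} to $q\mapsto f(\omega\cdot q)$ and use \eqref{eq:crude} on the two ends. This yields
\[
|L(u_1)-L(u_2)|\leq\beta(u_2-u_1)+C\quad\text{whenever }[u_1-\ell,u_2+\ell]\subset J_i .
\]
The set $(-\infty,0]\setminus(J_1\cup J_2)$ consists of at most two intervals, of total length at most $3A'$. Together with \eqref{eq:crude}, this proves \eqref{eq:goal}.

\emph{Case (3).} Fix $T$ with $T+2\log(1+4M_0)<\beta T$. By \eqref{eq:crude}, it suffices to show that $|L(u)-L(u+T)|\leq\beta T$ for all $u\leq-T$, provided that $K$ is close enough to $1$. Suppose that this fails for $K_j$-quasiconformal maps $f_j$ with $K_j\to1$, at points $\omega_j$ and parameters $u_j$.

We translate $\omega_j$ to $0$ and dilate by $e^{-u_j}$. Along a subsequence, the rescaled points $q_{u_j}$ and $q_{u_j+T}$ converge to points $q$ and $q'$ with $d(q,q')\leq2e^T$. By the Harnack chain condition, we may also assume that all the rescaled domains contain a fixed domain
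\[
\Omega\supset B\big(q,\tfrac1{2M_0}\big)\cup B\big(q',\tfrac{e^T}{2M_0}\big).
\]
Normalize the rescaled maps by dilations so that their values at $q$ have norm $1$. By \eqref{eq:harnack} and local quasisymmetry, a subsequence converges locally uniformly on $\Omega$ to a map $h:\Omega\to\Hei\setminus\{0\}$. It satisfies
\[
\big|\log\|h(q)\|-\log\|h(q')\|\big|\geq\beta T .
\]
In particular, $h$ is nonconstant, and by Lemma \ref{l:limit} it is a M\"obius transformation. Thus $\|h\|$ is a constant multiple of $d(\cdot,a)/d(\cdot,b)$, where $a=h^{-1}(0)$ and $b=h^{-1}(\infty)$ lie outside $\Omega$, and a factor is omitted if its point is $\infty$; see \cite[Section 4.1]{AF}. The triangle inequality gives
\[
\frac1{1+4M_0}\leq\frac{d(q',a)}{d(q,a)}\leq(1+4M_0)e^T,
\]
and likewise for $b$. Hence $\big|\log\|h(q)\|-\log\|h(q')\|\big|\leq T+2\log(1+4M_0)$, which contradicts the choice of $T$.
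\end{proof}

\section{Extremal maps}\label{s:sharp}

In the plane, the extremal map is the Koebe function followed by a radial stretch. We imitate it by combining the stretch map of \cite{BFP} with a winding about the $t$-axis, in the spirit of the quasiregular winding maps of \cite{HH}. For $\alpha\neq0$ and $m>0$, set
\[
\Phi_{\alpha,m}(u,\tau,\theta):=\Big(\alpha u,\ \frac m\alpha\,\tau,\ m\theta\Big),
\]
wherever a branch of $\theta$ has been chosen. The differential of $\Phi_{\alpha,m}$ sends $V$ to $\alpha V$ and $W$ to $(m/\alpha)W$, so the map is contact. By \eqref{eq:VW}, the ratio of its two principal stretches is
\begin{equation}\label{eq:ratio}
\frac{\alpha^2}{m}\cdot\frac{1+m^2\tau^2/\alpha^2}{1+\tau^2}=\frac{\alpha^2/m+m\tau^2}{1+\tau^2}.
\end{equation}

\begin{proposition}\label{p:koebe}
Let $K\geq1$, $\beta:=\min\{K,\sqrt{2K}\}$ and $\omega_0:=(-1,0)\in\partial B$. There is a real-analytic $K$-quasiconformal diffeomorphism $f$ on $B$ with
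\[
\|f(q)\|=d(q,\omega_0)^{-\beta},\qquad q\in B.
\]
This map is not of class $H^p$ for any $p\geq3/\beta$.
\end{proposition}

\begin{proof}
Let $m:=\min\{K,2\}$, so that $\beta^2=mK$. On $\{x>0\}$, choose the branch of $\theta$ with $|\theta-\psi/2|<\pi/2$. For fixed $u$ and $\tau$, the angle $m\theta$ ranges over an open interval of length $m\pi\leq2\pi$. Hence $\Phi_{-\beta,m}$ is injective on $\{x>0\}$. The ratio \eqref{eq:ratio} equals $(K+m\tau^2)/(1+\tau^2)\in[1,K]$, so $\Phi_{-\beta,m}$ is $K$-quasiconformal there.

Since $\omega_0^{-1}\cdot B\subset\{x>0\}$, the map $f(q):=\Phi_{-\beta,m}(\omega_0^{-1}\cdot q)$ is defined on $B$ and has the stated norm. By Fatou's lemma,
\[
\liminf_{s\to1}\int_{\partial B}\|f(\gamma(s,\omega))\|^p\,d\mathcal S^3(\omega)\geq\int_{\partial B}d(\omega,\omega_0)^{-\beta p}\,d\mathcal S^3(\omega).
\]
The last integral diverges for $\beta p\geq3$, because $\mathcal S^3|_{\partial B}$ is Ahlfors $3$-regular \cite[Lemma 2.11]{AF}.
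\end{proof}

This completes the proofs of Theorems \ref{t:main} and \ref{t:general}. For Theorem \ref{t:ring}, take $m=1$ and $\alpha=K^{\pm1/2}$. Then $\Phi_{\alpha,1}$ is a radial stretch map, which extends quasiconformally across the $t$-axis \cite{BFP} and sends $R(a,b)$ onto $R(a^\alpha,b^\alpha)$. By \eqref{eq:ratio}, it is $K$-quasiconformal and its distortion tends to $1$ at the axis. So its dilatation is continuous on $\Hei\setminus\{0\}$, and both bounds in Theorem \ref{t:ring} are attained.

\appendix
\section{Approximation by contact diffeomorphisms}\label{s:app}

The purpose of this appendix is to prove Proposition \ref{p:smooth}. We mollify $f$, as is done for Carnot groups in \cite{KMX}, and then restore the contact condition by the argument behind Gray's stability theorem \cite[Section 2.2]{Ge}.

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Fix domains $\Omega'\Subset\Omega''\Subset\Omega$ and $K'>K$.

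\emph{Step 1: blow-ups are linear.} Let $q_j\in\Omega''$ and $\ep_j\to0$ be arbitrary, and put $\Lambda_j(q):=q_j\cdot\delta_{\ep_j}(q)$. Let $S_j$ be the composition of a left translation and a dilation for which
\[
F_j:=S_j\circ f\circ\Lambda_j
\]
fixes $0$ and satisfies $\|F_j(1,0)\|=1$. By local quasisymmetry, a subsequence converges locally uniformly on $\Hei$ to a quasiconformal map $F$.

Since $G_f\in\VMO(\Omega)$, we may also assume that $G_f\circ\Lambda_j$ converges locally in measure to a constant matrix $A^2$. Here $A$ is symmetric and positive, $\det A=1$, and $|A|^2\leq K$. Let $L_A(z,t):=(Az,t)$. The distortions of $F_j\circ L_A^{-1}$ tend to $1$ locally in measure. By Lemma \ref{l:limit}, $F\circ L_A^{-1}$ is a M\"obius transformation, and it fixes $0$ and $\infty$. Hence $F$ is a linear contact automorphism of $\Hei$ with $K_F\leq K$.

\emph{Step 2: mollification.} Fix an even function $\phi\in C_c^\infty(B)$ with $\phi\geq0$ and $\int\phi=1$. Define, componentwise in $\R^3$,
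\[
f_\ep(q):=\int f(q\cdot\delta_\ep(q'))\,\phi(q')\,dq' .
\]
These maps are smooth. Left translations and dilations are affine maps of $\R^3$, so $S_j\circ f_{\ep_j}\circ\Lambda_j$ is the mollification of $F_j$ at scale $1$. Since $F$ is linear and $\phi$ is even, $F$ equals its own mollification. Hence
\[
S_j\circ f_{\ep_j}\circ\Lambda_j\to F\quad\text{in }C^\infty_{\mathrm{loc}}(\Hei).
\]

\emph{Step 3: the contact condition.} Let $\eta_\ep$ be the multiple of $f_\ep^*\eta$ that agrees with $\eta$ on $\partial_t$. By Step 2, we have $\ep_j^{-2}\Lambda_j^*\eta_{\ep_j}\to\eta$ in $C^\infty_{\mathrm{loc}}$. The sequences in Step 1 were arbitrary. It follows that, for small $\ep$, the form $\eta_\ep$ is defined on $\Omega''$, and all the forms
\[
\eta^s:=(1-s)\eta+s\eta_\ep,\qquad0\leq s\leq1,
\]
are contact there. Let $X^s\in\ker\eta^s$ be the vector field with $d\eta^s(X^s,\cdot)=\eta-\eta_\ep$ on $\ker\eta^s$. Its flow carries $\ker\eta$ to $\ker\eta^s$.

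The definition of $X^s$ commutes with the rescalings $\Lambda_j$. So for $q_j\in\Omega'$, the rescaled fields tend to $0$ in $C^\infty_{\mathrm{loc}}$, uniformly in $s$. Hence the time-one map $\Psi_\ep$ is defined near $\overline{\Omega'}$ for small $\ep$, and $\Lambda_j^{-1}\circ\Psi_{\ep_j}\circ\Lambda_j$ tends to the identity. The smooth map $g_\ep:=f_\ep\circ\Psi_\ep$ is contact, and
\begin{equation}\label{eq:conv}
S_j\circ g_{\ep_j}\circ\Lambda_j\to F\quad\text{in }C^\infty_{\mathrm{loc}}(\Hei).
\end{equation}
Using again that the sequences are arbitrary, we conclude that $g_\ep\to f$ uniformly on $\Omega'$. Moreover, for small $\ep$, the map $g_\ep$ is a local diffeomorphism on $\Omega'$ with $K_{g_\ep}\leq K'$.

\emph{Step 4: injectivity.} Suppose that $g_{\ep_j}(q_j)=g_{\ep_j}(q_j')$ for points $q_j\neq q_j'$ in $\Omega'$ and $\ep_j\to0$. Let $1/r_j$ and $1/r_j'$ be the dilation factors of the maps $S_j$ associated with $q_j$ and $q_j'$. We may assume that $r_j\geq r_j'$. Applying \eqref{eq:conv} at both points, we find along a subsequence that $d(f(q_j),f(q_j'))=o(r_j)$.

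On the other hand, since $F_j\to F$, the set $f(B(q_j,\ep_j))$ contains $B(f(q_j),cr_j)$ for some $c>0$ and all large $j$. So $q_j'\in B(q_j,\ep_j)$. But \eqref{eq:conv} shows that $g_{\ep_j}$ is injective on this ball for large $j$, a contradiction. Thus $g_\ep$ is injective on $\Omega'$ for small $\ep$.
\end{proof}

\end{document}
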